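# Highest Casimir terms of the massive cusp anomalous dimension at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate, at every loop order, the part of the small-angle soft (cusp) anomalous dimension of QCD that has the highest degree in the color charge of the heavy parton. At $L$ loops, with $L$ even, it consists of two Casimir invariants of rank $L$, one from a gluon loop and one from a quark loop. Two explicit functions generate their coefficients. These functions reproduce the known four-loop quartic terms exactly and give the sextic terms at six loops.

## 1. Resummation

Soft-gluon logarithms are resummed by evolving a soft function with an anomalous dimension $\Gamma_S$ [1]. For massive partons the basic ingredient is the anomalous dimension of a Wilson line with a cusp of angle $\gamma$. Its two-loop value [2] enters the matrices for top-quark production given in [3]. At small angle,

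$$
\Gamma_S=B\,\gamma^2+O(\gamma^4),\qquad B=\sum_L\Big(\frac{\alpha_s}{\pi}\Big)^LB^{(L)},\qquad B^{(1)}=\frac{C_R}{3}, \tag{1}
$$

where $R$ is the representation of the line.

Three-loop results now exist for the cusp [4] and for multiparton correlations [5]. At four loops the QED cusp is known at all angles [6], and $B$ is known in QCD [7,8], where it is an input to approximations at finite angle [9]. The four-loop order is the first with quartic Casimir invariants. The higher-loop results reviewed in [10] are large-$n_f$ and abelian terms, all proportional to $C_R$. To our knowledge, no coefficient of an invariant of rank above four has been calculated.

Here we obtain the invariant of highest rank at every order. The result concerns the $\gamma^2$ term and these color structures only. It does not give the remaining color structures or the full angular dependence beyond four loops.

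We use the limit of large $R$, in which the line is a classical Coulomb source on $H^2\times S^2$. This background and its spectrum were studied in [11]. Large charges were applied to cusps in an abelian theory with scalars in [12], and to supersymmetric lines in [13]. We take $B$ from a wavy line as in [14], and treat the change of shape as a metric perturbation, as is done for Rényi entropies [15]. The new step is the exact calculation of the gluon and quark determinants to second order in the shape.

## 2. All-loop terms of the soft (cusp) anomalous dimension

### 2.1 Results

Let $R$ have highest weight $\lambda$ and dimension $N_R$. For $X=A,F$ define $d^{(L)}_{RX}=d_R^{a_1\dots a_L}d_X^{a_1\dots a_L}/N_R$, where $d_X^{a_1\dots a_L}$ is the symmetrized trace of $L$ generators.

For $L\ge3$, $B^{(L)}$ is a polynomial in $\lambda$ of degree at most $L$. Its part of degree $L$ vanishes for odd $L$. For even $L$ we find

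$$
B^{(L)}=(-1)^{L/2}\pi^{L-2}\Big[\tfrac12f_A^{(L)}d^{(L)}_{RA}+n_f\,f_F^{(L)}d^{(L)}_{RF}\Big]+\text{lower degree}, \tag{2}
$$

where $f_X^{(L)}$ is the coefficient of $b^L$ in a function $f_X(b)$. We write $\doteq$ for equality of the coefficients of $b^4,b^6,\dots$

With $\Delta=\nu+\frac12$, define

$$
g^\beta_\nu(x)=\frac{\Gamma(\Delta+\beta)\Gamma(\Delta-\beta)}{\Gamma(2\Delta)}\,x^\Delta\,{}_2F_1(\Delta+\beta,\Delta-\beta;2\Delta;x),\qquad
\Psi^\beta_\nu=\psi(\Delta+\beta)+\psi(\Delta-\beta).
$$

For two indices $\nu_1,\nu_2$, with $g_i=g^\beta_{\nu_i}$, set

$$
D^\beta=\Psi^\beta_{\nu_1}-\Psi^\beta_{\nu_2},\qquad
T^\beta=\int_0^1\frac{dx}{x}\Big[\beta g_1g_2-\frac{1-x}{2}\,(g_1'g_2-g_1g_2')\Big].
$$

With $\phi_A(y)=\psi(y+\frac12)$ and $\phi_F(y)=\psi(y)+\frac1{2y}$, define, order by order in $b$,

$$
\Phi_X(y)=\sum_\pm\phi_X\big(\sqrt{y^2+b^2}\pm b\big),\qquad
K_X(y)=\int_y^\infty 2y'\,b\,\partial_b\Phi_X(y')\,dy'.
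$$

In the sums below $\nu_{1,2}=\sqrt{(k\pm\frac12)^2+b^2}$. The quark function, with $k=\kappa+\frac12$, is

$$
f_F\doteq\sum_{\kappa=1}^\infty\Big[\frac29b^2(\kappa+1)^2\,T^{b+1/2}-\frac{2b^4}{9\kappa^2}+\frac89\kappa^3\Phi_F(\kappa)-\frac23\kappa K_F(\kappa)\Big]. \tag{3}
$$

The gluon function, with $m^2=\ell(\ell+1)$ and $y=\ell+\frac12$, is

$$
\begin{aligned}
f_A\doteq{}&\sum_{k=2}^\infty\frac{k^2-1}{18k}\,\rho_k\Big\{-4b^2k\,T^b+\big[k^3-k+b(k^2+1+2b^2)\big]D^b+k^2+1-2bk\Big\}\\
&+\sum_{\ell=1}^\infty\frac{2\ell+1}{3}\Big[K_A(y)-m^2\Phi_A(y)+b\ln\frac{m^2-b}{m^2+b}-\frac{3m^2+1}{12m^2}\,\frac{m^4+b^2}{m^4-b^2}\Big],
\end{aligned} \tag{4}
$$

$$
\rho_k=\frac{k^2(k^2-1)-b^2}{(k^2+k-b)(k^2-k+b)}.
$$

At six loops these give

$$
B^{(6)}=0.7459\,d^{(6)}_{RA}-0.4525\,n_f\,d^{(6)}_{RF}+\text{lower degree}. \tag{5}
$$

In QED, (3) gives the complete $n_fZ^L\alpha^L$ term for a heavy particle of charge $Z$.

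### 2.2 Determinant for a wavy line

Write the color state of the line as a path integral over its coadjoint orbit, and take $\lambda$ large at fixed $g^2\lambda$. At $l$ loops in the semiclassical expansion of $\ln\langle W\rangle$, the coefficient of $g^{2L}$ has degree $L+1-l$ in $\lambda$. The saddle point is an abelian Maxwell field and contributes only at $L=1$. For $L\ge2$ the part of degree $L$ is therefore $-S_1$, where $S_1$ is the one-loop effective action in that field.

A field of color weight $\omega$ sees the Coulomb coupling $q=\alpha_s\,\omega\cdot\lambda$, and $S_1$ is even in $q$ by charge conjugation. The sum $\sum_\omega(\omega\cdot\lambda)^L$ is the leading part of $d^{(L)}_{RX}$. Gluons give one complex vector field for each positive root. Thus (2) holds if $f_X(iq)/\pi^2$ is the contribution to $B$ of one complex vector or one Dirac field. Charge renormalization and the trace anomaly affect only the $q^2$ term of $S_1$, so the higher terms are Weyl invariant.

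For a small transverse displacement $\xi^i(t)$ of a straight line [14],

$$
\ln\langle W\rangle=\pi BN,\qquad N=\int\frac{dE}{2\pi}|E|^3|\xi(E)|^2 .
$$

For $\xi=\varphi|t|/2$ this is $B\varphi^2$ times the logarithm of the ratio of cutoffs, which gives (1) with $\varphi=i\gamma$.

Let $r$ be the distance from the straight line and $n^i$ the unit transverse vector. Dividing the flat metric by $r^2$ gives $H^2\times S^2$, where $H^2$ has the metric $\hat g=(dt^2+dr^2)/r^2$. The field strength is $b=iq$ times the area form of $H^2$.

For the wavy line we choose coordinates and a Weyl frame in which the line remains at $r=0$ and the metric and field change by $O(r^2)$ in an orthonormal frame. This is possible because a curve departs from its osculating circle at third order, and a circle is conformal to a straight line. The perturbations are then integrable on $H^2$. Removing a thin tube around the line changes only the perimeter term.

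**First order.** The functions $\sigma_i=\xi_i(E)e^{iEt}(1+|E|r)e^{-|E|r}/r$ obey $\nabla^2\sigma_i=2\sigma_i$. The vector field $\sigma_i\nabla n^i-n^i\nabla\sigma_i$ tends to $\xi^i\partial_i$ as $r\to0$. After a Weyl rescaling, its only effect on the metric is

$$
h_{ab}=-2n^i(\nabla_a\nabla_b-\hat g_{ab})\sigma_i ,
$$

with $a,b$ along $H^2$. This tensor is traceless and conserved. With $\mu=h_{11}+ih_{12}=n^i\mu_i$ and $D_\pm=D_1\pm iD_2$, direct integration gives

$$
D_-\mu_i=0,\qquad \int_{H^2}\sum_i|\mu_i|^2=2N .
$$

**Second order.** Consider the metric $g'=\hat g\,e^h+d\Omega^2$. It leaves the area form of $H^2$ unchanged, so the original field solves Maxwell's equations in $g'$ exactly, with the correct flux.

The true metric and field differ from these at second order, and that difference enters $S_1$ linearly. By symmetry, only the integrated changes of the two area forms and of $F_{12}$ matter. We remove the change of the $S^2$ area by a Weyl rescaling and call the relative change of the $H^2$ area $u$. Gauss's law then gives $\int\delta F_{12}=b\int u$.

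Conformal flatness fixes $\int u$. It requires the sectional curvatures to obey $2(\mathcal K_{12}+\mathcal K_{34})=\sum_{a,i}\mathcal K_{ai}$, with $i$ along $S^2$. Put $\mathcal A=\frac14\nabla_ih_{ab}\nabla^ih^{ab}$. For $g'$ we have

$$
\mathcal K_{12}=\mathcal K'+\tfrac12\mathcal A,\qquad \mathcal K_{34}=1,\qquad \sum\mathcal K_{ai}=-\mathcal A .
$$

Here $\mathcal K'$ is the curvature of $\hat ge^h$, and $\int(\mathcal K'+1)=0$ by Gauss–Bonnet. The remaining perturbation adds $2u$ to the condition, up to total derivatives. Hence

$$
\int u=-\int\mathcal A=-\frac{8\pi}{3}N. \tag{6}
$$

As a check, the classical on-shell action density $-b^2(1+u)/(2g^2)$ gives $B=\alpha_s\lambda^2/(3\pi)$, the correct one-loop term.

Let $\mathcal L(m^2,b)/(4\pi)$ be the effective action per unit area of a partial wave of mass $m$ on $H^2$. The change $u$ multiplies both $m^2$ and $b$ by $1+u$. By (6), it contributes to $f_X$

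$$
\frac16\sum_{\text{waves}}(m^2\partial_{m^2}+b\,\partial_b)\,\mathcal L . \tag{7}
$$

It remains to add the second-order effect of $g'$.

### 2.3 Partial waves

A field of weight $\beta$ on $H^2$ is one whose covariant derivative has curvature $\beta$, including the spin connection. The operators $D_\pm$ change the weight by $\pm1$ and obey $-D_\mp D_\pm=-D^2\pm\beta$. The propagator $G^\beta_\nu=(-D^2-\beta^2+\nu^2-\frac14)^{-1}$ therefore satisfies

$$
-D_\pm G^\beta_\nu D_\mp=1-c_\pm G_\nu^{\beta\pm1},\qquad c_\pm=\nu^2-(\beta\pm\tfrac12)^2. \tag{8}
$$

Up to a parallel-transport phase, $G^\beta_\nu=g^\beta_\nu(x)/(4\pi)$, where $x=\cosh^{-2}(\varrho/2)$ and $\varrho$ is the geodesic distance [16]. Its finite part at $\varrho=0$ is $-\Psi^\beta_\nu/(4\pi)$. A wave of angular momentum $j$ has $\nu=\sqrt{(j+\frac12)^2+b^2}$, and the positive root is the boundary condition of perturbation theory [11].

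The $\mu_i$ lie in the lowest Landau level of weight 2. This is an irreducible representation of the isometry group, with spherical function $x^2$. An invariant kernel acts on it as a number, namely its integral against $x^2$ with measure $4\pi\,dx/x^2$. Thus

$$
c_+c_-'\iint\bar\mu\,G^{\beta+1}_\nu G^{\beta-1}_{\nu'}\mu=\frac{X^\beta(\nu,\nu')}{4\pi}\int|\mu|^2,\qquad
X^\beta=c_+c'_-\int_0^1g^{\beta+1}_\nu g^{\beta-1}_{\nu'}\,dx . \tag{9}
$$

Terms in $\mu\mu$ vanish because this representation does not occur at weight $-2$. Note that $X^\beta(\nu',\nu)=X^{-\beta}(\nu,\nu')$.

On the sphere, the squared matrix elements of $n^i$ between harmonics of spin $s$, summed over all components, are

$$
a(j-1,j)=\frac{j^2-s^2}{j},\qquad a(j,j)=\frac{s^2(2j+1)}{j(j+1)}.
$$

For each pair of waves, $\int|\mu|^2$ therefore becomes $2Na/3$.

By power counting, two-dimensional contact terms are ambiguous only by polynomials in $b$ of degree at most two. At order $b^L$ with $L\ge4$, each wave contributes $O(m^{2-2L})$. The sums then converge absolutely and need no regulator.

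### 2.4 Gluon loop

The $s$-wave of the charged gluon, together with the color fluctuations of the line, belongs to two-dimensional Yang–Mills theory on $H^2$. That theory depends only on the area form, and its exact energy is proportional to $g^2C_R$ [17]. It does not contribute for $L\ge3$.

For $\ell\ge1$ we have $m^2=\ell(\ell+1)$. The backgrounds are on shell, so we may use background Feynman gauge. The two sphere components $\chi,\eta$ of the gluon and the ghosts have propagator $G^b_\nu$. The $H^2$ components $A_\pm$ have propagators $G_\nu^{b\pm1}$.

In $\mathcal L$ the sphere components cancel the ghosts, leaving

$$
\partial_{m^2}\mathcal L\doteq-\Psi^{b+1}_\nu-\Psi^{b-1}_\nu=-2\Phi_A+\frac{1+2b}{m^2-b}+\frac{1-2b}{m^2+b}.
$$

We integrate from $m=\infty$, where the terms of order $b^4$ and higher vanish. Then (7) gives the first three terms of the $\ell$ sum in (4).

In the metric $g'$, the quadratic action depends on $h$ only through $g'^{ab}\mathcal F^\dagger_{ai}\mathcal F_b{}^i$, where $\mathcal F_{ai}=D_aA_i-\nabla_iA_a$. This field strength is gauge invariant, since the background has no mixed components. With $\mathcal F_\pm=(\mathcal F_1\pm i\mathcal F_2)/\sqrt2$, the perturbation is

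$$
-\mu\,\mathcal F_+^\dagger\mathcal F_--\bar\mu\,\mathcal F_-^\dagger\mathcal F_++\tfrac12|\mu|^2\big(|\mathcal F_+|^2+|\mathcal F_-|^2\big).
$$

Magnetic waves have $\mathcal F_a=D_a\eta$, and electric waves have $\mathcal F_a=D_a\chi-mA_a$. Equation (8) gives

$$
\langle\mathcal F_\pm\mathcal F_\pm^\dagger\rangle=\tfrac12\big(1-\tilde c_\pm G_\nu^{b\pm1}\big),\qquad
\tilde c_\pm=\begin{cases}m^2\mp b&\text{magnetic},\\-(m^2\pm b)&\text{electric}.\end{cases}
$$

At second order, the terms with one delta function cancel the $|\mu|^2$ vertex, because $\sum_{\ell'}a(\ell,\ell')=2\ell+1$. What remains is $-\frac14\sum\tilde c_+\tilde c_-'\iint\bar\mu\,G^{b+1}_\nu G^{b-1}_{\nu'}\mu$. Its contribution to $f_A$ is

$$
\frac1{24}\sum a(\ell,\ell')\,\frac{\tilde c_+\tilde c'_-}{(m^2-b)(m'^2+b)}\,X^b(\nu,\nu').
$$

By parity, $n^i$ connects waves of the same type with $\ell'=\ell\pm1$, and waves of opposite type with $\ell'=\ell$. For the pair $(k,k-1)$ the two types sum to $2\rho_k$, and the two orderings are related by $b\to-b$. We obtain

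$$
\sum_{k\ge2}\frac{k^2-1}{6k}\rho_kX^b(\nu_1,\nu_2)-\sum_{\ell\ge1}\frac{2\ell+1}{12m^2}\,\frac{m^4+b^2}{m^4-b^2}\,X^b(\nu,\nu).
$$

Inserting (13), derived below, gives the rest of (4).

### 2.5 Quark loop

The Dirac operator on the sphere gives two-dimensional masses $m=\pm\kappa$, each with multiplicity $2\kappa$. On components of weights $b\pm\frac12$ the operator is $\begin{pmatrix}m&D_+\\D_-&m\end{pmatrix}$. The diagonal entries of its inverse are $mG_\nu^{b\pm1/2}$, with $\nu^2=\kappa^2+b^2$. Since

$$
\Psi_\nu^{b\pm1/2}=\Phi_F(\kappa)\mp b/\kappa^2,
$$

we have $\partial_{m^2}\mathcal L\doteq\Phi_F$. Then (7) gives $\frac23\sum\kappa\,(\kappa^2\Phi_F-K_F)$.

The metric $g'$ changes $D_+$ to $(1+\frac18|\mu|^2)D_+-\frac12\mu D_-$, and similarly for $D_-$. The remaining connection terms are vectors with zero expectation value. The $|\mu|^2$ vertex gives $-m^2\Phi_F\int|\mu|^2/(16\pi)$. Two linear vertices give

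$$
\tfrac14mm'\,{\rm Tr}\big[G_\nu^{b+1/2}\,\mu D_-\,G_{\nu'}^{b-1/2}\,\bar\mu D_+\big].
$$

Because $D_-\mu=0$, both derivatives can be moved onto either propagator. By (8) and (9), this expression is $mm'\int|\mu|^2/(16\pi)$ times either side of

$$
\Psi_\nu^{b+1/2}+\frac{X^{b-1/2}(\nu,\nu')}{m^2}=\Psi_{\nu'}^{b-1/2}+\frac{X^{b+1/2}(\nu,\nu')}{m'^2}. \tag{10}
$$

A possible constant difference between the two sides is irrelevant here.

The factor $n^i$ connects $m$ to $m\pm1$ and to $-m$, and $\sum_{m'}a\,m'=2\kappa m$. The $\Psi$ term on the left of (10) therefore cancels the $|\mu|^2$ vertex. The terms with $m'=-m$ are quadratic in $b$, by (13), and drop out.

For $m_1=\kappa+1$ and $m_2=\kappa$ we have $a=m_1m_2/k$. Summing over both signs of the masses gives

$$
-\frac{m_2^2X^{b-1/2}(\nu_1,\nu_2)+m_1^2X^{b-1/2}(\nu_2,\nu_1)}{12k}
\doteq-\frac{2m_1^2X^{b+1/2}(\nu_1,\nu_2)-m_1^2m_2^2\,\delta\Phi}{12k},
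$$

where $\delta\Phi=\Phi_F(\kappa+1)-\Phi_F(\kappa)$. We used (10) in the first term and $b\to-b$ in the second. Equation (13) gives

$$
m_1^2X^{b+1/2}\doteq-\frac43b^2k\,m_1^2T^{b+1/2}+\frac13m_1^2m_2^2\Big(k+\frac32\Big)\delta\Phi+\frac{4kb^4}{3m_2^2}.
$$

The terms in $\delta\Phi$ total $-\frac1{18}\sum m_1^2m_2^2\,\delta\Phi$, which equals $\frac29\sum\kappa^3\Phi_F$ after summation by parts. Adding (7) completes the derivation of (3).

### 2.6 Radial integrals

We drop the superscript $\beta$ on $D$ and $T$. Put

$$
e_i=\nu_i^2-\tfrac14,\quad \delta=e_1-e_2,\quad \Sigma=e_1+e_2,\quad \Lambda=\Sigma+2\beta^2,\quad \tau=4\beta^2-1,
$$

$$
M_n=\int_0^1x^ng_1g_2\,dx,\qquad J=\int_0^1\frac{1-x}{x}(g_1'g_2-g_1g_2')\,dx,
$$

so that $T=\beta M_{-1}-J/2$. Let a dot denote $d/ds$, with $s=\ln(1-x)$. Then $\ddot g_i=U_ig_i$ with $U_i=(1-x)(e_i-\beta^2x)/x^2$, and $g_i\to-s-\Psi^\beta_{\nu_i}-2\gamma_E$ as $x\to1$. Green's identity gives $M_{-2}=D/\delta$.

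The contiguous relation

$$
c_\pm g^{\beta\pm1}=\big[e+\beta^2-\beta(2\beta\pm1)x\big]g\pm(2\beta\pm1)x(1-x)g'
$$

and integration by parts give

$$
\begin{aligned}
X^\beta={}&\Big[\tfrac14\Lambda(\Lambda-2)+\tfrac12\beta\delta(2-\Lambda)+\tfrac12\tau(\Sigma-2)\Big]M_0
+\Big[\Lambda\big(\tfrac32-4\beta^2\big)+\beta\delta\big(\tfrac\tau3-1\big)+5\tau\Big]M_1\\
&+\tfrac12\tau(4\beta^2-9)M_2+\Big[\tfrac14(2\beta\Lambda-\delta)-\tfrac13\beta\tau\Big]D .
\end{aligned} \tag{11}
$$

To reduce the moments, let $\Pi=g_1g_2$, $w=\dot g_1g_2-g_1\dot g_2$ and $U=U_1+U_2$. If $\dot H=Y(U_1-U_2)$, the differential equations imply

$$
\frac{d}{ds}\big[2Y\dot g_1\dot g_2-\dot Y\dot\Pi+\ddot Y\Pi-YU\Pi+Hw\big]
=\big[\dddot Y-Y\dot U-2\dot YU+H(U_1-U_2)\big]\Pi .
$$

Integrating with $Y=x,x^2,x^3$ gives

$$
\begin{aligned}
\tau M_0&=\Lambda M_{-1}-\delta J-2,\\
8(\beta^2-1)M_1&=(\delta^2-2\Sigma)M_{-1}+3(\Lambda-2)M_0-2-\delta D,\\
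3(4\beta^2-9)M_2&=(\tfrac12\delta^2-4\Sigma+6)M_0+5(\Lambda-6)M_1-2-\tfrac12\delta D .
\end{aligned} \tag{12}
$$

Eliminating $M_2$, $M_1$ and $M_0$ from (11), in that order, we find

$$
\begin{aligned}
X^\beta={}&\frac{(\delta^2-2\Sigma)(\delta T-1)}{6}+\frac{\Sigma-6\beta^2-2\beta\delta+2}{6}\\
&+\frac{D}{12}\Big[\delta(\Sigma-2\beta^2-2)+2\beta(3\Sigma-\delta^2-2\beta^2+2)\Big].
\end{aligned} \tag{13}
$$

For equal indices this is $\nu^2-\beta^2+\frac1{12}$. For neighboring waves, $\delta=2k$ and $\delta^2-2\Sigma=-4b^2$.

We next express $T$ as a series. Define

$$
z(\Delta_1,\Delta_2)=(\Delta_1+\beta)\int_0^1x^{-3/2}\,g^{\beta+1/2}_{\nu_1+1/2}\,g_2\,dx ,
$$

and use the contiguous relations

$$
\begin{aligned}
(\Delta+\beta)\,x^{1/2}g^{\beta+1/2}_{\nu+1/2}&=(\Delta+\beta x)g-x(1-x)g',\\
2\nu\,x^{-1/2}g^\beta_\nu&=(\nu\mp\beta-\tfrac12)\,g^{\beta\pm1/2}_{\nu-1/2}+(\nu\pm\beta+\tfrac12)\,g^{\beta\pm1/2}_{\nu+1/2}.
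\end{aligned}
$$

The first gives $z=T+\nu_1D/\delta$. With $p=\Delta_1+\Delta_2$ and $d=\Delta_1-\Delta_2$, the second and Green's identity give

$$
\begin{aligned}
z(\Delta_1,\Delta_2)+\frac{\Delta_1-1-\beta}{\Delta_1-1+\beta}\,z(\Delta_1-1,\Delta_2)&=\frac{2\nu_1D}{\delta},\\
(\Delta_2+\beta)\,z(\Delta_1,\Delta_2)+(\Delta_2-\beta)\,z(\Delta_1,\Delta_2+1)&=\frac{2\Delta_2}{p}\Big[\frac{(\Delta_1+\beta)D}{d}-\frac1{\Delta_2+\beta}\Big].
\end{aligned} \tag{14}
$$

Let $V=z-D/(2d)$, $Q=(\Delta_1+\beta)(\Delta_2-\beta)$ and $\bar Q=(\Delta_1-\beta)(\Delta_2+\beta)$. A superscript $+$ denotes a shift of both $\Delta_i$ by one. The two relations combine into

$$
QV^+-\bar QV=\mathcal S\equiv\frac{QD^+}{p+1}-\frac{(\Delta_1\Delta_2+\beta^2)D}{p}+\frac dp-\frac{\beta p}{\bar Q}. \tag{15}
$$

Since $V\to0$ under large common shifts, iteration gives

$$
V=-\sum_{n\ge0}\frac{(\Delta_1+\beta)_n(\Delta_2-\beta)_n}{(\Delta_1-\beta)_{n+1}(\Delta_2+\beta)_{n+1}}\;\mathcal S(\Delta_1+n,\Delta_2+n).
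$$

Every coefficient in (2) is thus an explicit convergent sum of polygamma functions.

### 2.7 Four-loop and six-loop coefficients

Put $\vartheta=y\,\partial_y$. Expanding $\Phi=2\cosh\!\big(\vartheta\,{\rm arcsinh}\,\varepsilon\big)\phi$ in $\varepsilon$ and then setting $\varepsilon=b/y$ gives the coefficients of $b^4$ and $b^6$:

$$
\Phi_4=\frac{\vartheta^2(\vartheta^2-4)\phi}{12y^4},\qquad K_4=-\frac{2\vartheta^2(\vartheta+2)\phi}{3y^2},
$$

$$
\Phi_6=\frac{\vartheta^2(\vartheta^2-4)(\vartheta^2-16)\phi}{360y^6},\qquad K_6=-\frac{\vartheta^2(\vartheta^2-4)(\vartheta+4)\phi}{30y^4}.
$$

For $T$, the small parameter is $\epsilon=\nu_1-\nu_2-1=O(b^2)$. Let $\bar\nu=(\nu_1+\nu_2)/2$ and $P(x)=\psi'(x+\beta)+\psi'(x-\beta)$. The first relation in (14), with (15) expanded about $d=0$, gives

$$
T=\frac{\nu_1D}{2k}-\frac{\nu_1-\frac12-\beta}{\nu_1-\frac12+\beta}\Big[\psi'(\bar\nu-\beta)+\epsilon V_1+\epsilon^2\Big(V_2+\frac{P''(\bar\nu)}{48}\Big)+O(\epsilon^3)\Big],
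$$

$$
V_1=-\sum_{x=\bar\nu,\,\bar\nu+1,\dots}\Big[\frac{P(x)}{2x}+\frac{P(x+1)}{2x+1}-\frac{\psi'(x-\beta)}{x+\beta}-\frac{\psi'(x+\beta)}{x-\beta}+\frac1{2x(x^2-\beta^2)}\Big].
$$

Through six loops $V_2$ is needed only at $b=0$. The part of $V$ that is even in $d$ is $\beta M_{-1}$, so $V_2=0$ at $\beta=0$. At $\beta=\frac12$, the first line of (12) gives

$$
V_2=-\frac{V_1}{\kappa}+\frac{P}{4\kappa^2}-\frac1{8\kappa^4}.
$$

**Four loops.** Summation by parts reduces all terms to standard Euler sums and to

$$
\sum_y\frac{\psi'(y+\frac12)}{y}=\frac72\zeta_3,\qquad \sum_y\partial_y\frac{\psi'(y+\frac12)}{y}=-\frac{\pi^4}{8},
$$

where $y=\frac12,\frac32,\dots$ For quarks we find

$$
\sum(\kappa+1)^2\,T^{b+1/2}\big|_{b^2}=\frac94\zeta_2-\frac{25}{12},\qquad
\sum\kappa^3\Phi_4=\frac{\zeta_2}{8}-\frac16,\qquad
\sum\kappa K_4=\zeta_2-\frac79-\frac23\zeta_3 .
$$

The last sum is the coefficient of the Wichmann–Kroll induced charge [18]. For gluons, the $k$ and $\ell$ sums in (4) are, respectively,

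$$
-\frac49\zeta_2+\frac{\zeta_3}{9}+\frac{15}{32}\zeta_4+\frac{\zeta_5}{9},\qquad
-\frac1{54}+\frac43\zeta_2-2\zeta_3+\frac{19}{96}\zeta_4-\frac{\zeta_5}{9}.
$$

Equation (2) then gives

$$
\begin{aligned}
B^{(4)}={}&\Big(\frac{\pi^6}{270}-\frac{17\pi^2\zeta_3}{18}+\frac{2\pi^4}{27}-\frac{\pi^2}{108}\Big)d^{(4)}_{RA}\\
&-\Big(\frac{5\pi^2}{54}+\frac{5\pi^4}{108}-\frac{4\pi^2\zeta_3}{9}\Big)n_f\,d^{(4)}_{RF}+\text{lower degree}.
\end{aligned}
$$

Both coefficients agree exactly with Eq. (4.6) of [8], whose $\phi^2$ term is $-B$ expanded in $\alpha_s/(4\pi)$. No four-loop information was used in deriving (3) and (4).

**Six loops.** The last two terms of (3) sum to

$$
\frac{326}{135}\zeta_3-\frac{61}{18}\zeta_4+\frac{20}{27}\zeta_5=0.0029663 .
$$

The other terms fall as the inverse ninth power of the summation index and can be evaluated by hand from the expansions above. For example, at $k=2$,

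$$
T^b=-0.0199341+0.2408203\,b+0.0014719\,b^2-0.0048748\,b^3-0.0001942\,b^4+\dots
$$

The table lists the contributions in units of $10^{-6}$. The totals include estimated tails smaller than $0.3$ in these units.

| Term | Successive values | Total |
|---|---|---|
| $(\kappa+1)^2T^{b+1/2}$ at order $b^4$, $\kappa=1,\dots,4$ | $7431.0,\ 118.4,\ 7.1,\ 0.8$ | $7557.5$ |
| $k$ sum of (4) at order $b^6$, $k=2,3,4$ | $5982.1,\ 22.3,\ 0.6$ | $6005.1$ |
| $\ell$ sum of (4) at order $b^6$, $\ell=1,\dots,4$ | $-21218.5,\ -97.8,\ -3.8,\ -0.4$ | $-21320.5$ |

Hence $f_F^{(6)}=0.004646$ and $f_A^{(6)}=-0.015315$. Inserting these in (2) gives (5).
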